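\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.75,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dis}{d}
\newenvironment{proofof}[1]
 {\par\medskip\noindent\textbf{Proof of #1.}\ }{\hfill$\Box$\par\medskip}

\title{\bf A direct proof of sharp stability\\
for the fractional Sobolev trace inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
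We give a short proof of the stability estimate of Zhang, Zhou and Zou,
\[
 C\inf_{v\in\M_{n,m,\alpha}}\norm{f-v}_{D_\alpha(\R^n)}^2
 \le \norm{f}_{D_\alpha(\R^n)}^2-S(n,m,\alpha)\norm{\tau_mf}_{L^q(\R^{n-m})}^2,
\]
in the whole range $0\le m<n$, $\frac m2<\alpha<\frac n2$, with
$q=\frac{2(n-m)}{n-2\alpha}$. No earlier stability result is used, so the
theorems of Bianchi--Egnell and Chen--Frank--Weth are reproved as well.

After centering a function on the sphere, we multiply it by a rotated
extremal, apply the Sobolev inequality to the product, and average over all
rotations. This gives the global estimate in one step. The proof needs no
concentration-compactness, no rearrangement and no local stability theorem,
and it produces a constant in closed form.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivations}

For $0<s<\frac N2$ and $q=\frac{2N}{N-2s}$, the fractional Sobolev inequality
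reads
\begin{equation}\label{sob}
 S_0\norm{g}_{L^q(\R^N)}^2\le\norm{(-\Delta)^{s/2}g}_{L^2(\R^N)}^2 .
\end{equation}
Lieb \cite{Lieb} computed the best constant $S_0$ and showed that the extremals
are the multiples, translates and dilates of $(1+|y|^2)^{-N/q}$. Br\'ezis and
Lieb \cite{BL} asked, for $s=1$, whether the difference of the two sides bounds
the distance to this family. Bianchi and Egnell \cite{BE} proved that it bounds
the square of the distance in the energy norm, and Chen, Frank and Weth
\cite{CFW} extended this to every $s$.

The proofs of these theorems that we know have two parts. The local part
chooses a nearest extremal, expands the inequality around it, and uses the
spectral gap of the linearized operator. The global part reduces an arbitrary
function to that situation. In \cite{BE,CFW} the reduction rests on the
compactness of optimizing sequences modulo symmetries, a substantial theorem
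going back to Lions \cite{Lions}; see Frank \cite{Frank} for a streamlined
account. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} replaced
compactness, for $s=1$, by competing symmetries and a continuous symmetrization
flow, and so obtained explicit constants. Chen, Lu and Tang
\cite{CLT1,CLT2,CLT3} carried this program to all orders by way of the
Hardy--Littlewood--Sobolev inequality and duality.

A second line of work concerns functions on the sphere for which $|u|^q$ has
its center of mass at the origin. This normalization goes back to Hersch
\cite{Hersch}. Aubin \cite{Aubin} and Chang and Yang \cite{CY} showed that it
improves the Sobolev inequality; see \cite{JLX} for $0<s<1$ and \cite{FJWX,WYY}
for recent sharp first-order results. Dolbeault, Esteban and Loss \cite{DEL}
connected such improvements with the Bianchi--Egnell estimate. Frank and Lieb
\cite{FL} used the same normalization to identify the extremals: they multiply
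a centered optimizer by the coordinate functions and add up the second
variations. Their method was developed further by Case \cite{Case}, and
Peteranderl, Wei and Wu \cite{PWW} recently used it to study the best
Bianchi--Egnell constant in dimension one.

\subsection{Problem setup and main results}

Let $0\le m<n$ and $\frac m2<\alpha<\frac n2$. Write $D_\alpha(\R^n)$ for the
completion of $C_c^\infty(\R^n)$ in the norm
$\norm{f}_{D_\alpha}=\norm{(-\Delta)^{\alpha/2}f}_{L^2}$, and $\tau_mf$ for
the trace of $f$ on $\R^{n-m}\times\{0\}$. The sharp trace inequality of Einav
and Loss \cite{EL} is
\begin{equation}\label{trace}
 S(n,m,\alpha)\norm{\tau_mf}_{L^q(\R^{n-m})}^2\le\norm{f}_{D_\alpha(\R^n)}^2,
 \qquad q=\frac{2(n-m)}{n-2\alpha},
\end{equation}
where
\begin{equation}\label{const}
 S(n,m,\alpha)=(4\pi)^\alpha
 \frac{\Gamma(\alpha)\,\Gamma(\frac n2+\alpha-m)}
      {\Gamma(\frac n2-\alpha)\,\Gamma(\alpha-\frac m2)}
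 \left(\frac{\Gamma(\frac{n-m}2)}{\Gamma(n-m)}\right)^{\frac{2\alpha-m}{n-m}}.
\end{equation}
Let $\M_{n,m,\alpha}$ be the set of functions for which \eqref{trace} is an
equality. By \cite{EL}, these are the real multiples of
\[
 \R^{n-m}\times\R^m\ni(x'',x')\longmapsto
 \int_{\R^{n-m}}\frac{dy}
 {(|x'|^2+|x''-y|^2)^{\frac{n-2\alpha}2}\,(r^2+|y-z|^2)^{\frac{n+2\alpha-2m}2}},
\]
with $r>0$ and $z\in\R^{n-m}$. Our purpose is to give a simple proof of the
following theorem of Zhang, Zhou and Zou \cite[Theorem 1.2]{ZZZ}.

\begin{theorem}\label{main}
For $0\le m<n$ and $\frac m2<\alpha<\frac n2$ there is $C=C(n,m,\alpha)>0$ with
the following property. For every $f\in D_\alpha(\R^n)$ one can find
$v\in\M_{n,m,\alpha}$ such that
\begin{equation}\label{stab}
 C\norm{f-v}_{D_\alpha(\R^n)}^2\le
 \norm{f}_{D_\alpha(\R^n)}^2-S(n,m,\alpha)\norm{\tau_mf}_{L^q(\R^{n-m})}^2 .
\end{equation}
\end{theorem}

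In \cite{ZZZ}, an orthogonal decomposition reduces Theorem \ref{main} to the
case $m=0$, which is then quoted from \cite{CFW}. We keep this elementary
reduction. The difficulty lies in the case $m=0$, and that is where our
argument is new.

The idea is as follows. On the sphere, \eqref{sob} takes the form
$\norm{u}_q^2\le E(u)$ for a quadratic form $E$. Let $u$ be centered, with mean
$\bar u$, and let $V$ be a normalized extremal at distance about $t$ from the
constant $1$. We apply the inequality to $u\cdot(V\circ A)$ and average over
orthogonal matrices $A$. On average, the multiplication lowers the energy by at
least a constant times $t^2E(u-\bar u)$. This comes from counting degrees of
polynomials. Since $u$ is centered, it lowers the squared $L^q$ norm by at most
a constant times $t^4E(u-\bar u)$. For a small fixed $t$ the first effect is
the larger one, so the deficit of $u$ is at least a multiple of $E(u-\bar u)$.
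The small parameter belongs to $V$, and $u$ is never assumed to be close to an
extremal.

\begin{remark}
The closest earlier argument is that of Frank and Lieb \cite{FL}, from which we
take the idea of centering a function and then testing with its products.
Their multipliers are infinitesimal and act on an exact optimizer. Here the
multiplier is an exact extremal and acts on an arbitrary function. The error
term then vanishes when $u$ is constant, which is why the exponent $2$ comes
out. Randomly tilting a density is also the principle of stochastic
localization, which was applied to logarithmic Sobolev stability in \cite{ELS}.
\end{remark}

Let $C_{\mathrm{BE}}(n,m,\alpha)$ be the supremum of the constants admissible
in Theorem \ref{main}. A specific choice of $t$ gives the following bound.

\begin{theorem}\label{explicit}
For all $n,m,\alpha$ as in Theorem \ref{main},
\[
 C_{\mathrm{BE}}(n,m,\alpha)\ge
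 \frac{(2\alpha-m)(n-2\alpha)^4}{32\,(n-2\alpha+2)^2\,(n-m+1)^5}.
\]
\end{theorem}

\begin{remark}
For fixed $\alpha-\frac m2$ and large $n-m$, this bound has order $(n-m)^{-3}$.
It does not reach the optimal order $(n-m)^{-1}$, which follows from the much
longer arguments of \cite{DEFFL,CLT2,CLT3}. The results of \cite{ZZZ} on
attainment of $C_{\mathrm{BE}}$ and on critical points are not considered here.
\end{remark}

\subsection{Structure of the paper}

Section \ref{sec2} recalls the passage to the sphere and the centering lemma.
Theorem \ref{main} is proved in Section \ref{sec3}. Section \ref{sec4} contains
the computation behind Theorem \ref{explicit} and is not needed for
Theorem \ref{main}.

\medskip
\noindent\textbf{Notations.} Functions are real-valued. We fix
\[
 N=n-m,\qquad s=\alpha-\frac m2,\qquad
 q=\frac{2N}{N-2s}>2,\qquad \gamma=\frac Nq=\frac N2-s .
\]
The sphere $\Sp^N\subset\R^{N+1}$ and the group $G=O(N+1)$ carry their
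invariant probability measures $d\omega$ and $dA$. For a function $u$ on
$\Sp^N$, we write $\norm{u}_p$ for its norm in $L^p(d\omega)$ and
$\bar u=\int u\,d\omega$ for its mean. Constants implicit in $\lesssim$,
$\gtrsim$ and $O(\cdot)$ depend on $N$ and $s$ only. The symbol $\dis$ denotes
distance in $D_\alpha(\R^n)$ or $D_s(\R^N)$.

\section{Preliminaries}\label{sec2}

Let $\HH_k$ be the space of spherical harmonics of degree $k$ on $\Sp^N$, and
let $u_k$ be the component of $u$ in $\HH_k$. We use the following textbook
facts, valid for all $N\ge1$.
\begin{itemize}
\item The spaces $\HH_k$ are irreducible and pairwise inequivalent
representations of $G$.
\item Polynomials of degree at most $k$ restrict to elements of
$\HH_0\oplus\dots\oplus\HH_k$.
\item If $u$ is smooth, then $\sum_ku_k$ converges to $u$ in $C^\infty(\Sp^N)$.
\item For every continuous $\varphi$ and every $\omega\in\Sp^N$,
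\begin{equation}\label{haar}
 \int_G\varphi(A\omega)\,dA=\bar\varphi .
\end{equation}
\end{itemize}

Define the energy
\begin{equation}\label{energy}
 E(u)=\sum_{k\ge0}\lambda_k\norm{u_k}_2^2,\qquad
 \lambda_k=\frac{\Gamma(k+\frac N2+s)\,\Gamma(\frac N2-s)}
                {\Gamma(k+\frac N2-s)\,\Gamma(\frac N2+s)}
 =\prod_{j=0}^{k-1}\Big(1+\frac{2s}{\gamma+j}\Big).
\end{equation}
Thus $1=\lambda_0<\lambda_1<\cdots$ and $\lambda_k\lesssim(1+k)^{2s}$. The
inverse stereographic projection and its Jacobian with respect to $d\omega$ are
\[
 \Pi(y)=\Big(\frac{2y}{1+|y|^2},\frac{1-|y|^2}{1+|y|^2}\Big),\qquad
 J(y)=\frac1{|\Sp^N|}\Big(\frac2{1+|y|^2}\Big)^N .
\]
We call $u$ the \emph{lift} of $g$ if $g=J^{1/q}\,(u\circ\Pi)$. Every
$g\in C_c^\infty(\R^N)$ has a smooth lift. Apart from the facts above, the only
result we quote is the spherical form of \eqref{sob}, in which $S_0=S(N,0,s)$.

\begin{theorem}[Lieb \cite{Lieb}, Beckner \cite{Beckner}]
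Let $u\in C^\infty(\Sp^N)$ and $g=J^{1/q}\,(u\circ\Pi)$. Then $g\in D_s(\R^N)$,
\begin{equation}\label{lift}
 \norm{g}_{L^q}=\norm{u}_q,\qquad \norm{g}_{D_s}^2=S_0E(u),
\end{equation}
and
\begin{equation}\label{sphere}
 \norm{u}_q^2\le E(u).
\end{equation}
\end{theorem}

For $z\in\R^N$ and $r>0$, put $g[z,r](y)=r^\gamma g(z+ry)$. These maps form a
group of isometries of both $L^q(\R^N)$ and $D_s(\R^N)$. The function
$U=J^{1/q}$ has lift $1$. By \eqref{lift}, every element of
\[
 \B=\{c\,U[z,r]:\ c\in\R,\ z\in\R^N,\ r>0\}
\]
therefore gives equality in \eqref{sob}. For $0<t<1$ and
$r^2=\frac{1+t}{1-t}$, the lift of $U[0,r]$ is
\begin{equation}\label{bubble}
 V_t(\omega)=\Big(\frac{\sqrt{1-t^2}}{1-t\omega_{N+1}}\Big)^{\gamma},
 \qquad\text{and hence}\qquad E(V_t)=\norm{V_t}_q=1 .
\end{equation}

We say that $u$ is \emph{centered} if $\int_{\Sp^N}\omega\,|u|^q\,d\omega=0$.
The next lemma is the usual center of mass normalization \cite{Hersch,FL}. We
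need it only for test functions, where it has a quick proof.

\begin{lemma}\label{center}
For every $g\in C_c^\infty(\R^N)$ there are $z\in\R^N$ and $r>0$ such that the
lift of $g[z,r]$ is centered.
\end{lemma}

\begin{proofof}{Lemma \ref{center}}
We may assume that $\rho=|g|^q$ has integral $1$. Set
\[
 F(z,r)=\int_{\R^N}\log\Big(r+\frac{|x-z|^2}r\Big)\rho(x)\,dx,\qquad
 L(z)=\int_{\R^N}\log|x-z|\,\rho(x)\,dx .
\]
As $\rho$ is bounded and compactly supported, $L$ is bounded below and tends to
$+\infty$ as $|z|\to\infty$. Since $F\ge\max\{\log r,\,2L(z)-\log r\}$, the
smooth function $F$ has compact sublevel sets in $\R^N\times(0,\infty)$. At a
minimum point,
\[
 0=(-r\nabla_zF,\ r\partial_rF)
 =\int_{\R^N}\Pi\Big(\frac{x-z}r\Big)\rho(x)\,dx
 =\int_{\R^N}\Pi\,\big|g[z,r]\big|^q\,dy
 =\int_{\Sp^N}\omega\,|u|^q\,d\omega,
\]
where $u$ is the lift of $g[z,r]$.
\end{proofof}

\section{Stability of the fractional Sobolev trace inequality}\label{sec3}

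We deduce Theorem \ref{main} from three statements. The first says that the
energy is strictly submultiplicative on average.

\begin{lemma}[product inequality]\label{product}
Let $\eta=1-\lambda_2/\lambda_1^2$. Then $0<\eta<1$, and for all
$u,v\in C^\infty(\Sp^N)$,
\[
 \int_GE\big(u\cdot(v\circ A)\big)\,dA
 \le E(u)E(v)-\eta\,E(u-\bar u)\,E(v-\bar v).
\]
\end{lemma}

The second is the stability estimate on the sphere.

\begin{proposition}[centered stability]\label{core}
There is $c_0=c_0(N,s)\in(0,1)$ such that every centered
$u\in C^\infty(\Sp^N)$ satisfies
\[
 E(u)-\norm{u}_q^2\ge c_0\,E(u-\bar u).
\]
\end{proposition}

The third is the reduction to $m=0$ from \cite{EL,ZZZ}, whose proof we include.
Put $R=(4\pi)^{m/2}\Gamma(\alpha)/\Gamma(s)$, so that $S(n,m,\alpha)=RS_0$ by
\eqref{const}.

\begin{lemma}[reduction]\label{reduction}
There is a linear map $T:D_s(\R^N)\to D_\alpha(\R^n)$ with $\tau_mTw=w$ and
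$\norm{Tw}_{D_\alpha}^2=R\norm{w}_{D_s}^2$, such that
\begin{equation}\label{pyth}
 \norm{f-Tw}_{D_\alpha}^2
 =\big(\norm{f}_{D_\alpha}^2-R\norm{\tau_mf}_{D_s}^2\big)
  +R\norm{\tau_mf-w}_{D_s}^2
\end{equation}
for all $f\in D_\alpha(\R^n)$ and $w\in D_s(\R^N)$. The term in parentheses is
nonnegative.
\end{lemma}

\begin{proofof}{Lemma \ref{product}}
The factors $a_j=1+\frac{2s}{\gamma+j}$ in \eqref{energy} are strictly
decreasing. Hence $1-\eta=a_1/a_0\in(0,1)$, and
\begin{equation}\label{submult}
 \frac{\lambda_{k+\ell}}{\lambda_k\lambda_\ell}
 =\prod_{j=0}^{\ell-1}\frac{a_{k+j}}{a_j}\le\frac{a_k}{a_0}\le1-\eta
 \qquad\text{for }k,\ell\ge1 .
\end{equation}
If $k=0$ or $\ell=0$, the quotient on the left equals $1$.

By approximation in $C^\infty(\Sp^N)$, we may assume that $u$ and $v$ are
finite sums of spherical harmonics. Let $Q(u,v)$ be the integral to be
estimated. It is a quadratic form in each argument. By the invariance of $E$
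and of $dA$, it is unchanged when either argument alone is composed with an
element of $G$. By Schur's lemma, distinct spaces $\HH_k$ are orthogonal for
every $G$-invariant quadratic form. Using this first in $u$ and then in $v$, we
get $Q(u,v)=\sum_{k,\ell}Q(u_k,v_\ell)$.

Now $u_k\cdot(v_\ell\circ A)$ is a polynomial of degree at most $k+\ell$, and
the $\lambda_j$ increase. Together with \eqref{haar}, this gives
\[
 Q(u_k,v_\ell)\le\lambda_{k+\ell}\int_G\norm{u_k\cdot(v_\ell\circ A)}_2^2\,dA
 =\lambda_{k+\ell}\norm{u_k}_2^2\norm{v_\ell}_2^2 .
\]
Sum over $k$ and $\ell$, and apply \eqref{submult}.
\end{proofof}

\begin{proofof}{Proposition \ref{core}}
Normalize $\norm{u}_q=1$. Let $V=V_t$ be as in \eqref{bubble}, with $t$ to be
chosen. Since $V^q$ has mean $1$, we can write
\[
 V^q=1+b\cdot\omega+h,\qquad b\in\R^{N+1},\quad h\perp\HH_0\oplus\HH_1 .
\]
Because $u$ is centered and $\bar h=0$,
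\[
 \norm{u\cdot(V\circ A)}_q^q=1+X(A),\qquad
 X(A)=\int_{\Sp^N}\big(|u(\omega)|^q-|\bar u|^q\big)\,h(A\omega)\,d\omega .
\]
By \eqref{haar} we have $\int_GX\,dA=0$. Minkowski's inequality and
\eqref{haar} give
\[
 \norm{X}_{L^2(G)}\le\norm{h}_2\,\big\lVert|u|^q-|\bar u|^q\big\rVert_1
 \le q\,\norm{h}_2\,\norm{u-\bar u}_q .
\]
For the last step, differentiate $|\cdot|^q$ along the segment from $\bar u$ to
$u$, which lies in the unit ball of $L^q$, and use H\"older's inequality.

For $x>-1$, convexity gives $(1+x)^{2/q-1}\ge1-(1-\frac2q)x$. Multiplying by
$1+x$, we obtain $(1+x)^{2/q}\ge1+\frac2qx-(1-\frac2q)x^2$. We take $x=X(A)$
and integrate:
\begin{equation}\label{lower}
 \int_G\norm{u\cdot(V\circ A)}_q^2\,dA
 \ge1-q(q-2)\norm{h}_2^2\,\norm{u-\bar u}_q^2 .
\end{equation}
On the other hand, Lemma \ref{product} and $E(V)=1$ give
\begin{equation}\label{upper}
 \int_GE\big(u\cdot(V\circ A)\big)\,dA\le E(u)-\eta\,E(V-\bar V)\,E(u-\bar u).
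\end{equation}
By \eqref{sphere}, the integral in \eqref{lower} is at most the integral in
\eqref{upper}, and $\norm{u-\bar u}_q^2\le E(u-\bar u)$. Therefore
\begin{equation}\label{ct}
 E(u)-1\ge c(t)\,E(u-\bar u),\qquad
 c(t):=\eta\,E(V-\bar V)-q(q-2)\norm{h}_2^2 .
\end{equation}

The number $c(t)$ does not depend on $u$, and $c(t)\le\eta E(V)<1$. As $t\to0$,
we have, uniformly on the sphere,
\[
 V=1+\gamma t\,\omega_{N+1}+O(t^2),\qquad V^q=1+Nt\,\omega_{N+1}+O(t^2).
\]
The first expansion gives $E(V-\bar V)\ge\norm{V-\bar V}_2^2\gtrsim t^2$. The
second gives $\norm{h}_2^2\lesssim t^4$, because $\norm{h}_2$ is the $L^2$
distance from $V^q$ to the affine functions. So $c_0=c(t)$ is positive for a
sufficiently small $t=t(N,s)$.
\end{proofof}

\begin{proofof}{Lemma \ref{reduction}}
For $m=0$, take the identity map. For $m\ge1$, use the Fourier transform
$\hat f(\zeta)=\int f(x)e^{-2\pi ix\cdot\zeta}\,dx$ with
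$\zeta=(\zeta_1,\zeta_2)\in\R^N\times\R^m$, so that
$\norm{f}_{D_\alpha}^2=\int|2\pi\zeta|^{2\alpha}|\hat f|^2\,d\zeta$. Define
\[
 \widehat{Tw}(\zeta)=R\,|2\pi\zeta_1|^{2s}\,|2\pi\zeta|^{-2\alpha}\,\hat w(\zeta_1).
\]
For $f\in C_c^\infty(\R^n)$, a beta integral and Fourier inversion give
\[
 \int_{\R^m}|2\pi\zeta|^{-2\alpha}\,d\zeta_2=R^{-1}|2\pi\zeta_1|^{-2s},\qquad
 \int_{\R^m}\hat f(\zeta)\,d\zeta_2=\widehat{\tau_mf}(\zeta_1).
\]
Integrating first in $\zeta_2$, we find
\begin{equation}\label{adjoint}
 \langle Tw',Tw\rangle_{D_\alpha}=R\langle w',w\rangle_{D_s},\qquad
 \langle f,Tw\rangle_{D_\alpha}=R\langle\tau_mf,w\rangle_{D_s}
\end{equation}
for $w,w'\in D_s(\R^N)$. Expanding the squares now proves \eqref{pyth}, and the
choice $w=\tau_mf$ shows that the term in parentheses is nonnegative. Thus
$\tau_m$ extends continuously from $D_\alpha(\R^n)$ to $D_s(\R^N)$, and these
relations hold for all $f\in D_\alpha(\R^n)$. Taking $f=Tw'$ in \eqref{adjoint}
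gives $\tau_mTw'=w'$.
\end{proofof}

\begin{proofof}{Theorem \ref{main}}
Let $g\in C_c^\infty(\R^N)$. Choose $z$ and $r$ by Lemma \ref{center}, and let
$u$ be the lift of $g[z,r]$. By \eqref{lift} and Proposition \ref{core},
\[
 \norm{g}_{D_s}^2-S_0\norm{g}_{L^q}^2
 =S_0\big(E(u)-\norm{u}_q^2\big)\ge c_0S_0E(u-\bar u)
 =c_0\norm{g[z,r]-\bar uU}_{D_s}^2 .
\]
Since $\B$ is invariant under translations and dilations, it follows that
\begin{equation}\label{flat}
 \norm{g}_{D_s}^2-S_0\norm{g}_{L^q}^2\ge c_0\dis(g,\B)^2 .
\end{equation}
Both sides are continuous on $D_s(\R^N)$, so \eqref{flat} holds for every
$g\in D_s(\R^N)$.

Now let $f\in D_\alpha(\R^n)$ and $g=\tau_mf$. By Lemma \ref{reduction}, $Tw$
gives equality in \eqref{trace} whenever $w\in\B$, that is,
$T\B\subset\M_{n,m,\alpha}$. Using \eqref{flat}, $c_0<1$ and \eqref{pyth}, we
conclude that
\begin{equation}\label{final}
\begin{aligned}
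 \norm{f}_{D_\alpha}^2-S(n,m,\alpha)\norm{g}_{L^q}^2
 &=\big(\norm{f}_{D_\alpha}^2-R\norm{g}_{D_s}^2\big)
   +R\big(\norm{g}_{D_s}^2-S_0\norm{g}_{L^q}^2\big)\\
 &\ge c_0\inf_{w\in\B}\norm{f-Tw}_{D_\alpha}^2
 \ \ge\ c_0\dis(f,\M_{n,m,\alpha})^2 .
\end{aligned}
\end{equation}
This gives \eqref{stab} for every $C\in(0,c_0)$. Indeed, if the distance is
positive, take a $v$ that nearly realizes it. If it is zero, take $v=f$, which
is allowed because $\M_{n,m,\alpha}$ is the zero set of a continuous
functional.
\end{proofof}

\begin{remark}
The exponent $2$ is optimal, as noted in \cite{CFW,ZZZ}, because the deficit is
also at most $\dis(f,\M_{n,m,\alpha})^2$. To see this, write $f=v+\varphi$,
where $v$ is the orthogonal projection of $f$ onto the line spanned by a
nonzero extremal. The convex function
$\theta\mapsto S(n,m,\alpha)\norm{\tau_m(v+\theta\varphi)}_{L^q}^2$ lies below
$\norm{v}_{D_\alpha}^2+\theta^2\norm{\varphi}_{D_\alpha}^2$, with equality at
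$\theta=0$. It is therefore minimal at $\theta=0$, so the deficit of $f$ is at
most $\norm{\varphi}_{D_\alpha}^2$. Now take the infimum over all such lines.
\end{remark}

\begin{remark}
The proof does not use the classification of extremals, and even the sharp
constant in \eqref{sphere} can be dispensed with. Suppose we know only
\eqref{lift} and that \eqref{sob} holds with some best constant
$\kappa S_0>0$ in place of $S_0$. Then $\kappa\norm{u}_q^2\le E(u)$ for smooth
$u$, and \eqref{lower} and \eqref{upper} give
$E(u)-\kappa\ge c_0E(u-\bar u)$ whenever $u$ is centered and $\norm{u}_q=1$. By
Lemma \ref{center} there is a sequence of such functions along which
$E(u)\to\kappa$. Along it $E(u-\bar u)\to0$, hence $|\bar u|\to1$ and
$E(u)=\bar u^2+E(u-\bar u)\to1$. Thus $\kappa=1$.
\end{remark}

\section{Refined estimates for the stability constant}\label{sec4}

By \eqref{final}, $C_{\mathrm{BE}}(n,m,\alpha)\ge c(t)$ for every $t\in(0,1)$,
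where $c(t)$ is defined in \eqref{ct}. In this section we estimate its two
terms.

\begin{proofof}{Theorem \ref{explicit}}
Write $\xi=\omega_{N+1}$ and $K=\frac{s\gamma}{(\gamma+1)(N+1)}$. We have
\[
 \int\xi^2\,d\omega=\frac1{N+1},\quad
 \int\xi^4\,d\omega=\frac3{(N+1)(N+3)},\quad
 \eta\lambda_1=\frac{2s}{\gamma(\gamma+1)},\quad
 q(q-2)=\frac{2sN}{\gamma^2}.
\]
The Taylor coefficients of $(1-x)^{-\gamma}$ are positive and the odd moments
of $\xi$ vanish, so $\int V\xi\,d\omega\ge(1-t^2)^{\gamma/2}\gamma t/(N+1)$.
Keeping only the component of $V$ along $\xi$, we get
\[
 \eta\,E(V-\bar V)\ge\eta\lambda_1(N+1)\Big(\int V\xi\,d\omega\Big)^2
 \ge2K(1-t^2)^\gamma\,t^2 .
\]
Next, Taylor's formula gives
\[
 \big|V^q-(1-t^2)^{N/2}(1+Nt\xi)\big|
 \le\tfrac12N(N+1)(1-t)^{-N-2}\,t^2\xi^2 .
\]
Hence $\norm{h}_2^2\le\frac34N^2(1-t)^{-2N-4}t^4$, and
\[
 c(t)\ge2K(1-t^2)^\gamma\,t^2-\frac{3sN^3}{2\gamma^2}(1-t)^{-2N-4}\,t^4 .
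\]
Choose
\[
 t^2=\frac{\gamma^3}{4(\gamma+1)(N+1)^4}.
\]
Since $\gamma<\frac N2$, we have $t\le\frac N{4(N+1)^2}\le\frac1{4(N+2)}$.
Bernoulli's inequality then gives $(1-t)^{2N+4}\ge\frac12$ and
$(1-t^2)^\gamma\ge(1-t^2)^N\ge\frac78$. Consequently
\[
 c(t)\ge\frac74Kt^2-\frac34Kt^2=\frac{s\gamma^4}{4(\gamma+1)^2(N+1)^5}.
\]
Substituting $N=n-m$, $s=\frac{2\alpha-m}2$ and $\gamma=\frac{n-2\alpha}2$
gives the stated bound.
\end{proofof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{Aubin} Aubin, T.: Meilleures constantes dans le th\'eor\`eme
d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la
transformation conforme de la courbure scalaire. J. Funct. Anal. 32, 148--174
(1979)

\bibitem{Beckner} Beckner, W.: Sharp Sobolev inequalities on the sphere and the
Moser--Trudinger inequality. Ann. of Math. (2) 138, 213--242 (1993)

\bibitem{BE} Bianchi, G., Egnell, H.: A note on the Sobolev inequality.
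J. Funct. Anal. 100, 18--24 (1991)

\bibitem{BL} Br\'ezis, H., Lieb, E.: Sobolev inequalities with remainder terms.
J. Funct. Anal. 62, 73--86 (1985)

\bibitem{Case} Case, J.: The Frank--Lieb approach to sharp Sobolev
inequalities. arXiv:1910.14468

\bibitem{CY} Chang, S.-Y. A., Yang, P.: A perturbation result in prescribing
scalar curvature on $S^n$. Duke Math. J. 64, 27--69 (1991)

\bibitem{CLT1} Chen, L., Lu, G., Tang, H.: Stability of
Hardy--Littlewood--Sobolev inequalities with explicit lower bounds. Adv. Math.
450, Paper No. 109778 (2024)

\bibitem{CLT2} Chen, L., Lu, G., Tang, H.: Optimal asymptotic lower bound for
stability of fractional Sobolev inequality and the stability of Log-Sobolev
inequality on the sphere. arXiv:2312.11787

\bibitem{CLT3} Chen, L., Lu, G., Tang, H.: Optimal stability of
Hardy--Littlewood--Sobolev and Sobolev inequalities of arbitrary orders with
dimension-dependent constants. arXiv:2405.17727

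\bibitem{CFW} Chen, S., Frank, R., Weth, T.: Remainder terms in the fractional
Sobolev inequality. Indiana Univ. Math. J. 62, 1381--1397 (2013)

\bibitem{DEFFL} Dolbeault, J., Esteban, M., Figalli, A., Frank, R., Loss, M.:
Sharp stability for Sobolev and log-Sobolev inequalities, with optimal
dimensional dependence. Camb. J. Math. 13, 359--430 (2025)

\bibitem{DEL} Dolbeault, J., Esteban, M., Loss, M.: Interpolation inequalities
on the sphere: linear vs.\ nonlinear flows. Ann. Fac. Sci. Toulouse Math. (6)
26, 351--379 (2017)

\bibitem{EL} Einav, A., Loss, M.: Sharp trace inequalities for fractional
Laplacians. Proc. Amer. Math. Soc. 140, 4209--4216 (2012)

\bibitem{ELS} Eldan, R., Lehec, J., Shenfeld, Y.: Stability of the logarithmic
Sobolev inequality via the F\"ollmer process. Ann. Inst. Henri Poincar\'e
Probab. Stat. 56, 2253--2269 (2020)

\bibitem{Frank} Frank, R.: The sharp Sobolev inequality and its stability: An
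introduction. arXiv:2304.03115

\bibitem{FJWX} Frank, R., Jin, T., Wang, H.-Y., Xiong, J.: Sharp Sobolev
inequalities under first moment constraints. arXiv:2610.20001

\bibitem{FL} Frank, R., Lieb, E.: A new, rearrangement-free proof of the sharp
Hardy--Littlewood--Sobolev inequality. In: Spectral Theory, Function Spaces and
Inequalities, Oper. Theory Adv. Appl. 219, 55--67 (2012)

\bibitem{Hersch} Hersch, J.: Quatre propri\'et\'es isop\'erim\'etriques de
membranes sph\'eriques homog\`enes. C. R. Acad. Sci. Paris S\'er. A-B 270,
A1645--A1648 (1970)

\bibitem{JLX} Jin, T., Li, Y. Y., Xiong, J.: On a fractional Nirenberg problem,
part II: existence of solutions. arXiv:1309.4666

\bibitem{Lieb} Lieb, E.: Sharp constants in the Hardy--Littlewood--Sobolev and
related inequalities. Ann. of Math. (2) 118, 349--374 (1983)

\bibitem{Lions} Lions, P.-L.: The concentration-compactness principle in the
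calculus of variations. The limit case, I and II. Rev. Mat. Iberoamericana 1,
no. 1, 145--201, and no. 2, 45--121 (1985)

\bibitem{PWW} Peteranderl, J., Wei, J., Wu, Y.: On K\"onig's non-existence
conjecture for the one-dimensional fractional Bianchi--Egnell inequality.
arXiv:2611.20394

\bibitem{WYY} Wei, J., Yan, Z., Ye, Z.: Sharp Aubin inequalities on $\Sp^n$.
arXiv:2610.23069

\bibitem{ZZZ} Zhang, Y., Zhou, Y., Zou, W.: Sharp quantitative stability for
the fractional Sobolev trace inequality. First posted on arXiv in December 2023

\end{thebibliography}
\end{document}
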